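# A short proof of the level and consistency of the Aaron–Cholaquidis boundary test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaron and Cholaquidis test whether a sampled manifold has a boundary by comparing each observation with the barycenter of its nearest neighbors, after a local principal component analysis (PCA). We give a short, elementary proof of their three theorems on level, power and consistency. It needs neither convergence of the estimated tangent spaces nor Pinelis's inequality. It also allows a wider range for the number of neighbors, and removes the factor $2e^3/9$ from the critical value.

## 1. The known theorem and what is new

Throughout we make the following assumption.

**(P)** $M\subset\mathbb R^d$ is a compact $C^2$ submanifold of dimension $m\ge1$, whose boundary is empty or $C^2$. The points $X_1,X_2,\dots$ are i.i.d. with law $\mu$, which has a Lipschitz density $f\ge f_0>0$ with respect to the volume measure of $M$.

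Let $J_i$ index the $k=k_n$ nearest neighbors of $X_i$ among the other points of $X_1,\dots,X_n$. Let $R_i$ be the distance from $X_i$ to the farthest of them, and put
$$Z_{ij}=\frac{X_j-X_i}{R_i},\qquad \bar Z_i=\frac1k\sum_{j\in J_i}Z_{ij}.$$
Let $Q_i$ be the orthogonal projection onto the span of $m$ leading eigenvectors of the $d\times d$ matrix $\sum_{j\in J_i}Z_{ij}Z_{ij}^{\top}$. The test statistic is
$$\Delta_n=\max_{i\le n}\delta_i,\qquad \delta_i=(m+2)\,k\,|Q_i\bar Z_i|^2 .$$
Write $F(t)=\mathbb P(\chi^2_m\ge t)$, and recall that $\log F(t)\sim-t/2$ as $t\to\infty$. Aaron and Cholaquidis assume:

**(K)** $k=o(n^{1/(m+1)})$. Moreover, $k/(\log n)^4\to\infty$ if $m>1$, and $k/\sqrt{n\log n}\to\infty$ if $m=1$.

**Theorem A** ([1, Theorems 1–3]). *Assume (P) and (K). Fix $\alpha\in(0,1)$ and let $t_n=F^{-1}\big(9\alpha/(2e^3n)\big)$.*

1. *If $\partial M=\emptyset$, then $\mathbb P(\Delta_n\ge t_n)\le\alpha+o(1)$.*
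2. *If $\partial M\ne\emptyset$, then almost surely $\Delta_n\ge t_n$ for all large $n$.*
3. *For $\lambda>6$, the rule "declare $\partial M=\emptyset$ if and only if $\Delta_n\le\lambda\log n$" is almost surely correct for all large $n$.*

The proof in [1] is the only one I know; later work on boundary detection, such as [2, 3, 4], studies other procedures. That proof uses eleven auxiliary statements. It also invokes Pinelis's tail inequality [5], Federer's theory of sets of positive reach, and an eigenspace perturbation bound.

We prove the following stronger statement from two lemmas. Let $b_m>0$ be the norm of the centroid of the half-ball $\{v\in\mathbb R^m:|v|\le1,\ v_1\ge0\}$.

**Theorem B.** *Assume (P).*

**(a)** *Suppose that $\partial M=\emptyset$ and*
$$k/(\log n)^2\to\infty,\qquad k\,(k/n)^{2/m}\log n\to0. \tag{1}$$
*Then, for every sequence with $1\le t_n=O(\log n)$,*
$$\mathbb P(\Delta_n\ge t_n)\le(1+o(1))\,nF(t_n).$$

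**(b)** *Suppose that $\partial M\neq\emptyset$, $k/\log n\to\infty$ and $k/n\to0$. Then almost surely*
$$\liminf_{n\to\infty}\Delta_n/k\ge(m+2)\,b_m^2 .$$

**Theorem B implies Theorem A.** Under (K) we have $k(k/n)^{2/m}=o(n^{-1/(m+1)})$, so (1) holds. In turn, (1) implies the conditions on $k$ in (b). The threshold in Theorem A satisfies $t_n\sim2\log n$.

If $\partial M=\emptyset$, part (a) bounds the level by $9\alpha/(2e^3)+o(1)\le\alpha+o(1)$. It also gives $\mathbb P(\Delta_n\ge\lambda\log n)\le n^{1-\lambda/2+o(1)}$. This is summable for $\lambda>4$, so by Borel–Cantelli the rule is almost surely eventually correct.

If $\partial M\ne\emptyset$, part (b) gives $\Delta_n/\log n\to\infty$ almost surely. This proves statement 2 and the rest of statement 3. ∎

Thus Theorem A holds under (1), for all $\lambda>4$, and also with the smaller critical value $F^{-1}(\alpha/n)$. This includes curves: for $m=1$, the upper and lower bounds in (K), as printed, are incompatible.

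**What makes the proof simpler.** There are three changes from [1].

- *The PCA step costs two inequalities.* Without a boundary, we use only $|Q_iz|\le|z|$. With a boundary, we use only that the PCA plane fits the neighbors at least as well as a tangent plane does.
- *The neighbors are compared directly with Gaussian vectors.* Their first three moments suffice. No coupling with a uniform sample is needed.
- *One fixed boundary point suffices for the power.* No tube volumes or coverings of the boundary are needed.

The Gaussian comparison is Lindeberg's replacement argument [6], applied to a test function that dominates its own derivatives. That device for obtaining relative errors appears in Ford, Harper and Lamzouri [7, Lemma 3.3]. Multivariate tail estimates of this type go back to von Bahr [8]. The conditioning on a nearest-neighbor radius is standard (see [9]), and the half-ball constant in (b) is that of [1].

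We use no result from these papers. Apart from calculus and linear algebra, we need only the Chernoff and Bernstein inequalities and the Borel–Cantelli lemma.

## 2. Moments in a small ball

Balls $B(x,r)$ are closed and Euclidean. We treat two cases together.

- If $\partial M=\emptyset$, let $x$ be any point of $M$, and let $H=\mathbb R^m$.
- If $\partial M\ne\emptyset$, let $x$ be one fixed point of $\partial M$, and let $H=\{v\in\mathbb R^m:v_1\ge0\}$.

Put $\Omega=\{v\in H:|v|\le1\}$.

**Lemma 1.** *There is a linear isometry $T:\mathbb R^m\to T_xM$ such that, for $0<r\le r_0$,*
$$\operatorname{dist}(y-x,T_xM)=O(r^2)\qquad\text{for } y\in M\cap B(x,r), \tag{2}$$
*and, for every monomial $g$ on $\mathbb R^d$ of degree at most $3$,*
$$\int_{B(x,r)}g\Big(\frac{y-x}{r}\Big)\,d\mu(y)=f(x)\,r^m\Big(\int_\Omega g(Tv)\,dv+O(r)\Big). \tag{3}$$
*The radius $r_0>0$ and the implied constants do not depend on $x$.*

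*Proof.* Take a $C^2$ parametrization $\phi$ of $M$ near $x$. Precomposing it with an affine map gives a parametrization $\psi$, defined on $H\cap B(0,\eta)$, such that $\psi(0)=x$ and $T=\psi'(0)$ is an isometry. By Taylor's formula and the Lipschitz property of $f$,
$$\psi(v)=x+Tv+O(|v|^2),\qquad f(\psi(v))\sqrt{\det\big(\psi'(v)^{\top}\psi'(v)\big)}=f(x)+O(|v|). \tag{4}$$
The second expression is the density of $\mu$ in these coordinates. Shrink $\eta$ so that $|\psi(v)-x|\ge|v|/2$. Since $M$ is embedded, the image of $\psi$ contains $M\cap B(x,r_0)$ for some $r_0>0$.

These choices are uniform when $\partial M=\emptyset$. Indeed, we can use finitely many $\phi$, restricted to compact sets whose images have relative interiors covering $M$. On these sets $\phi'$, $\phi''$ and $(\phi'^{\top}\phi')^{-1}$ are bounded, and on their images $\phi^{-1}$ is uniformly continuous.

If $\psi(v)\in B(x,r)$ then $|v|\le2r$, so (4) gives (2). It also gives $|\psi(v)-x|=|v|+O(|v|^2)$. Hence, after decreasing $r_0$,
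$$(r-Cr^2)\,\Omega\subset\psi^{-1}(B(x,r))\subset(r+Cr^2)\,\Omega .$$
Substitute $y=\psi(rv)$ on the left of (3). The new domain differs from $\Omega$ by a set of volume $O(r)$. By (4), the new integrand is $r^m\big(f(x)g(Tv)+O(r)\big)$. Since $f\ge f_0$, this proves (3). ∎

## 3. A Gaussian tail comparison

Let $G$ be a standard Gaussian vector in an $m$-dimensional subspace of $\mathbb R^d$. For real $u$ put $\Phi(u)=\mathbb P(|G|\ge u)$, so that $\Phi(u)=F(u^2)$ when $u\ge0$. We first note that
$$\Phi(u-a)\le e^{5ua}\,\Phi(u)\qquad(u\ge1,\ a\ge0). \tag{5}$$
Indeed, the density $q(s)\propto s^{m-1}e^{-s^2/2}$ of $|G|$ satisfies $q(s+z)\ge e^{-3/2}q(s)$ for $0<s\le u$ and $0\le z\le1/u$. Integrating in $z$ gives $\Phi(s)\ge q(s)/(5u)$. Thus $-(\log\Phi)'\le5u$ on $(0,u]$, while $\Phi=1$ on $(-\infty,0]$. This gives (5).

**Lemma 2.** *Fix $d$, $m$ and $b\ge1$. Let $S$ be the sum of $k-1$ independent copies of a random vector $Y\in\mathbb R^d$ with $|Y|\le b$. Suppose that $|\mathbb Eg(Y)-\mathbb Eg(G)|\le\varepsilon$ for every monomial $g$ of degree at most $3$. Then, for $u\ge1$,*
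$$\mathbb P\big(|S|\ge u\sqrt k-b\big)\le(1+o(1))\,\Phi(u)\qquad\text{as }\ u\sqrt k\,\varepsilon+u^4/k\to0,$$
*uniformly over such $Y$ and $G$.*

*Proof.* Fix $A\ge4$, and put $L=A^2u$ and $\tau=L/\sqrt k$. Then $k(\tau\varepsilon+\tau^4)\to0$. In particular we may assume $\tau b\le1$.

*The test function.* Let
$$\sigma(s)=\frac1{1+e^{-s}},\qquad h(w)=\sigma\Big(\sqrt{1+|w|^2}-Lu+A\Big).$$
Since $\sigma'=\sigma(1-\sigma)$, each derivative of $\sigma$ is bounded in absolute value by a constant times $\sigma$, and $\log\sigma$ is 1-Lipschitz. The function $\sqrt{1+|w|^2}$ is 1-Lipschitz and has bounded derivatives of every positive order. Therefore
$$\|D^jh(w)\|\le Ch(w)\quad(1\le j\le4),\qquad e^{-|z|}\le\frac{h(w+z)}{h(w)}\le e^{|z|}. \tag{6}$$
In this proof, constants $C$ depend only on $d$, $m$ and $b$.

*Replacement.* Expand $h(w+\tau z)$ about $w$ to third order. By (6), the remainder is at most $C\tau^4|z|^4e^{|z|}h(w)$ in absolute value. Take expectations with $z=Y$ and with $z=G$, and subtract. The constant terms cancel, and the moment hypothesis gives
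$$\mathbb Eh(w+\tau Y)-\mathbb Eh(w+\tau G)\le C(\tau\varepsilon+\tau^4)\,h(w).$$
By (6) again, $\mathbb Eh(w+\tau G)\ge h(w)\,\mathbb Ee^{-|G|}$. So for every $w\in\mathbb R^d$,
$$\mathbb Eh(w+\tau Y)\le\big(1+C(\tau\varepsilon+\tau^4)\big)\,\mathbb Eh(w+\tau G).$$
Use this to replace the summands of $S$ by independent copies of $G$, one at a time, conditioning on the other summands. As $h(w)$ increases with $|w|$, we obtain
$$\mathbb Eh(\tau S)\le e^{Ck(\tau\varepsilon+\tau^4)}\,\mathbb Eh\big(\tau\sqrt{k-1}\,G\big)\le(1+o(1))\,\mathbb Eh(LG). \tag{7}$$

*Back to tails.* If $|S|\ge u\sqrt k-b$, then $|\tau S|\ge Lu-1$. Hence
$$\sigma(A-1)\,\mathbb P\big(|S|\ge u\sqrt k-b\big)\le\mathbb Eh(\tau S). \tag{8}$$
Let $\Lambda$ be independent of $G$, with distribution function $\sigma$. Using $\sqrt{1+|w|^2}\le1+|w|$ and then (5),
$$\begin{aligned}
\mathbb Eh(LG)&\le\mathbb P\big(\Lambda\le L(|G|-u)+A+1\big)\\
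&\le\mathbb E\,\Phi\Big(u-\frac{A+1+|\Lambda|}{L}\Big)
\le\Phi(u)\,\mathbb E\,e^{5(A+1+|\Lambda|)/A^2}.
\end{aligned}$$
Together with (7) and (8), this gives
$$\limsup\frac{\mathbb P(|S|\ge u\sqrt k-b)}{\Phi(u)}\le\frac{\mathbb E\,e^{5(A+1+|\Lambda|)/A^2}}{\sigma(A-1)} .$$
The left side does not depend on $A$. Since $\mathbb Ee^{|\Lambda|/2}<\infty$, the right side tends to $1$ as $A\to\infty$, by dominated convergence. ∎

## 4. No boundary: proof of Theorem B(a)

*The radius.* By (3) with $g=1$, there is $c>0$ such that $\mu(B(x,r))\ge cr^m$ for all $x\in M$ and all small $r$. Put
$$\rho=\Big(\frac{2k}{c(n-1)}\Big)^{1/m},$$
which tends to $0$ by (1). Given $X_1$, the number of other observations in $B(X_1,\rho)$ is binomial with mean at least $2k$. Chernoff's bound gives
$$\mathbb P(R_1>\rho)\le e^{-k/4}. \tag{9}$$

*The conditional law of the neighbors.* If $x\ne y$ are close points of $M$, then (2), centered at $y$, shows that $x-y$ is not normal to $M$ at $y$. So small spheres about $x$ meet $M$ transversally and are $\mu$-null. Thus, for large $n$, almost surely no two observations in $B(X_1,\rho)$ are equidistant from $X_1$.

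Condition on $X_1=x$, on the set $J_1$, and on the index $\ell$ and position of the $k$th neighbor. Suppose that $R_1=r\le\rho$. The conditioning says of the remaining observations only that those indexed by $J_1\setminus\{\ell\}$ lie in $B(x,r)$ and the others lie outside it. The former are therefore i.i.d. with law $\mu(\,\cdot\mid B(x,r))$.

Put $Y_j=\sqrt{m+2}\,Z_{1j}$ for $j\in J_1$, and let $U$ be uniform on the unit ball of $\mathbb R^m$. Dividing (3) by its case $g=1$ shows that, for $j\ne\ell$, the moments of $Y_j$ of order at most $3$ are within $O(\rho)$ of those of $\sqrt{m+2}\,TU$.

By symmetry and $\mathbb E|U|^2=m/(m+2)$, the odd moments of $U$ vanish and $\mathbb E\,UU^{\top}=I/(m+2)$. So $\sqrt{m+2}\,TU$ has the same moments up to order $3$ as a standard Gaussian vector in $T_xM$.

*Conclusion.* Since $Q_1$ is a contraction,
$$\sqrt{k\,\delta_1}\le\Big|\sum_{j\in J_1}Y_j\Big|\le\Big|\sum_{j\in J_1\setminus\{\ell\}}Y_j\Big|+\sqrt{m+2}.$$
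Apply Lemma 2 with $b=\sqrt{m+2}$, $\varepsilon=O(\rho)$ and $u=\sqrt{t_n}$. Condition (1) gives $u\sqrt k\,\varepsilon+u^4/k\to0$. Hence the conditional probability of $\{\delta_1\ge t_n\}$ is at most $(1+o(1))F(t_n)$, uniformly in the conditioning.

The same argument applies to every index $i$. By (9) and the union bound,
$$\mathbb P(\Delta_n\ge t_n)\le(1+o(1))\,nF(t_n)+ne^{-k/4}.$$
Finally, $F(t_n)\ge n^{-O(1)}$ and $k/\log n\to\infty$, so $e^{-k/4}=o(F(t_n))$. ∎

## 5. Nonempty boundary: proof of Theorem B(b)

Place the origin at a point of $\partial M$ and apply Lemma 1 there, so that $\Omega$ is a half-ball. Define $s=s_n\to0$ and $\beta$ by
$$nf(0)\operatorname{vol}(\Omega)\,s^m=k,\qquad \beta=\frac1{\operatorname{vol}(\Omega)}\int_\Omega Tv\,dv .$$
Then $|\beta|=b_m$. Let $X_i$, with $i=i(n)$, be an observation closest to the origin. It suffices to show that $Q_i\bar Z_i\to\beta$ almost surely.

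*A law of large numbers.* For $a>0$ put
$$N(a)=\#\{j\le n:|X_j|\le as\},\qquad V=\sum_{j\le n:\ |X_j|\le s}X_j/s .$$
By (3), $\mathbb EN(a)/k\to a^m$ and $\mathbb EV/k\to\beta$.

Each $N(a)$, and each coordinate of $V$, is a sum of independent variables bounded by $1$, with total variance $O(k)$. By Bernstein's inequality, it deviates from its mean by more than $\theta k$ with probability at most $2e^{-ck}$, where $c>0$ depends on $a$ and $\theta>0$ but not on $n$. These probabilities are summable because $k/\log n\to\infty$. So almost surely
$$N(a)/k\to a^m\quad\text{for all rational }a>0,\qquad V/k\to\beta. \tag{10}$$
Fix an outcome satisfying (10). The rest of the proof is deterministic.

*The barycenter.* Fix a rational $\theta\in(0,1/3)$. For large $n$ we have $N(\theta)\ge1$ and $N(1-\theta)<k<N(1+\theta)$. By the triangle inequality,
$$|X_i|\le\theta s,\qquad(1-2\theta)s<R_i\le(1+2\theta)s .$$
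So the neighbors of $X_i$ all lie in $B(0,(1+3\theta)s)\subset B(0,2s)$, and they include every observation in $B(0,(1-3\theta)s)$ other than $X_i$. Hence $J_i$ and $\{j\le n:|X_j|\le s\}$ differ in at most $1+N(1+3\theta)-N(1-3\theta)$ indices.

As $\theta$ is arbitrary, the two sets differ in $o(k)$ indices, $X_i/s\to0$, and $R_i/s\to1$. Therefore
$$\bar Z_i=\frac{s}{R_i}\Big(\frac1k\sum_{j\in J_i}\frac{X_j}{s}-\frac{X_i}{s}\Big)=\frac Vk+o(1)\longrightarrow\beta .$$

*The projection.* Let $\Pi$ be the orthogonal projection onto $T_0M$. By (2), the point $X_i$ and its neighbors lie within $O(s^2)$ of $T_0M$. Hence $|Z_{ij}-\Pi Z_{ij}|=O(s)$ uniformly over $j\in J_i$.

Among orthogonal projections $Q$ of rank $m$, the projection $Q_i$ maximizes $\operatorname{tr}\big(Q\sum_{j\in J_i}Z_{ij}Z_{ij}^{\top}\big)$. Equivalently, it minimizes $\sum_{j\in J_i}|Z_{ij}-QZ_{ij}|^2$. By convexity and this minimality,
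$$|\bar Z_i-Q_i\bar Z_i|^2\le\frac1k\sum_{j\in J_i}|Z_{ij}-Q_iZ_{ij}|^2\le\frac1k\sum_{j\in J_i}|Z_{ij}-\Pi Z_{ij}|^2=O(s^2).$$
Thus $Q_i\bar Z_i\to\beta$, and $\Delta_n/k\ge\delta_i/k\to(m+2)b_m^2$. ∎

**Remark on the wording of Theorem A(2).** In [1] this statement reads "has power 1 for $n$ large enough". We have given it the almost-sure meaning it has in the abstract of [1] and in the Borel–Cantelli proof there.

It cannot mean that $\mathbb P(\Delta_n\ge t_n)=1$ at a fixed large $n$. Under (K) we eventually have $n\ge k^2$, so $n$ is a sum of terms equal to $k$ or $k-1$. With positive probability, the sample forms clusters of these sizes around distinct points, so tight that every $|\bar Z_i|\le3/k$. Then $\Delta_n\le9(m+2)/k<t_n$.
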